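\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rk}{Remark}

\title{The Sliceness Criterion for Odd Free Knots\\ by Counting Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Fedoseev--Manturov criterion says that an odd free knot diagram is slice exactly when its chords can be paired with no intersections. We prove it by a single count modulo two for spanning discs with geometric singularities. For arbitrary abstract spanning discs we obtain only an estimate of the Euler characteristic, and we show that the smoothing lemma used in the original argument is false in that generality.
\end{abstract}

Manturov's theory of {\em parity} \cite{Sbornik} reduces many questions about a free knot to questions about one of its diagrams. It gave the first obstructions to sliceness of free knots \cite{Cobordism}. Later Fedoseev and Manturov \cite{FM} stated a complete criterion for odd diagrams: such a diagram is slice if and only if its chords can be paired with no intersections.

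Their argument smooths the interior double lines of a spanning disc one after another, keeping the surface connected. When a double line crosses itself, this does not control the genus. The same difficulty invalidated Dehn's proof of his lemma (see \cite{Gordon}). Example~\ref{bad} below is a disc which has no suitable smoothing at all. (Our comments on \cite{FM} refer to the arXiv text.)

We choose all the smoothings at once and show that a good choice exists because a certain number is odd. This needs no induction, no intermediate diagrams and no theorem on 3-manifolds. The result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be an odd diagram of a free knot.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ has a geometric spanning disc if and only if its chords can be paired with no intersections.
\item[\rm(b)] If $\Gamma$ has an arbitrary spanning disc of defect $n$, then there is a pairing $\mathcal P$ such that the chords of $C(\mathcal P)$ can be drawn disjointly on a compact connected surface which is bounded by the core circle and has $\chi\ge 1-2n$. In particular, if $n=0$, this pairing has no intersections.
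\end{enumerate}
\end{thm}

The {\em defect} is defined below. It is zero for geometric discs, and it never exceeds the number of triple points at which three even double lines meet.

Let us say exactly how far this goes. The smoothing lemma of \cite{FM} concerns diagrams whose triple points are ``geometric''. That word is not explained there; Definition~\ref{geom} is our reading of it, and for such discs part (a) is the whole criterion. However, the definition of sliceness in \cite{Cobordism,FM} admits all complexes in general position. {\em In that generality our result falls short of the criterion: discs of positive defect are not settled here.} The argument of \cite{FM} does not settle them either, and we know no counterexample to the criterion itself.

The closest earlier work is Krushkal's proof of the Milnor conjecture \cite{Kr}. The ten smoothings which we allow at a triple point and the double count over smoothings and labels of faces appear there for surfaces projected to a 3-ball. He notes that the ten smoothings also occur in Bar-Natan's map for the third Reidemeister move \cite{BN}. We adapt this method to abstract complexes and prove its main step by showing that a product of linear forms vanishes. The parity of double lines comes from \cite{Cobordism,Parity}, and the plan of smoothing a spanning disc comes from \cite{FM}. Everything we use is proved below.

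\medskip

We now fix the terminology. A free knot diagram $\Gamma$ is a circle with finitely many pairs of points identified. These pairs are the {\em chords}, and their images are the {\em crossings}. The diagram is {\em odd} if every chord is linked with an odd number of chords. Equivalently, every chord has an odd number of chord ends on each side.

A {\em pairing} $\mathcal P$ divides the chords into sets of one or two. In each set of two it matches the ends of one chord with the ends of the other. The chord diagram $C(\mathcal P)$ retains the single chords and joins the matched ends. The pairing has {\em no intersections} if no two chords of $C(\mathcal P)$ are linked.

A {\em spanning disc} for $\Gamma$ is a quotient $X$ of a disc $D$ in general position, in which $\partial D$ maps onto $\Gamma$. Near its boundary $X$ is $\Gamma\times[0,1]$. Its other singular points are double points (two crossing planes), triple points (three coordinate planes) and cusps (cones over a figure eight). The double points form {\em double lines}, which go straight through triple points. Their preimage is a system of transversally crossing closed curves and proper arcs in $D$. It divides $D$ into {\em faces}, which we colour black and white in chessboard fashion. A diagram is {\em slice} if it has a spanning disc.

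\begin{dfn}\label{geom}
A spanning disc is {\em geometric} if its singularities are those of a surface projected from four dimensions to three. That is, a neighbourhood of its double lines embeds in general position in an oriented 3-manifold, and an upper sheet can be chosen along each double line so that the three sheets at every triple point are linearly ordered.
\end{dfn}

The ``if'' part of (a) is immediate, as in \cite{FM}. A pairing of an odd diagram with no intersections has no single chords, since the odd number of ends on one side of such a chord could not be matched. Draw $C(\mathcal P)$ by disjoint arcs in $D$, and identify the two arcs belonging to each pair of chords. The result is a spanning disc whose singularities are disjoint double segments, so it is geometric.

\medskip

For the converse we first study a spanning disc $Y$ whose boundary has no crossings. Its triple points and cusps will be called {\em vertices}. They divide the double lines into {\em edges}, some of which may be circles. Four half-sheets, or {\em wings}, meet along an edge. Each of the two sheets supplies one black wing and one white wing. To {\em smooth} the edge is to separate the wings and glue each to a wing of the other sheet. There are two ways to do this: the {\em chessboard} way joins equal colours, and the other joins different colours.

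A {\em smoothing} of $Y$ is the surface obtained by removing small neighbourhoods of the vertices, smoothing every edge, and capping with discs the circles which appear around the vertices. One of its components is bounded by $\partial D$, and the others are closed.

At a triple point denote the six half-axes by $x_\pm,y_\pm,z_\pm$. The twelve quadrants meet the boundary of the neighbourhood in the twelve arcs of an octahedron. The octants give its eight {\em triangles} $(x_a,y_b,z_c)$, where $a,b,c$ are signs. We always choose the signs of the axes so that the three sides of $(x_+,y_+,z_+)$ have one colour. This is possible: if exactly two sides have the same colour, reverse their common axis. The choice is unique up to reversing all three axes. The chessboard smoothing then gives three circles: $(x_+,y_+,z_+)$, $(x_-,y_-,z_-)$, and a hexagon of the other colour.

The next example and remark are not used in the proof. They show why some hypothesis on the disc is needed.

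\begin{exm}\label{bad}
Draw in $D$ a closed curve with three crossings, shaped as a triangle with an outward curl at each corner. Number its arcs $e_1,\dots,e_6$ along the curve, so that $e_1,e_3,e_5$ are the curls. Identify $e_i$ with $e_{i+3}$, preserving direction. We obtain a complex in general position with one triple point and three edges $\alpha=e_1$, $\beta=e_2$, $\gamma=e_3$. Its faces are three monogons, a central face with boundary $\beta\alpha\gamma$, and an annulus with inner boundary
$$\alpha^{-1}\,\beta\,\gamma^{-1}\,\alpha\,\beta^{-1}\,\gamma .$$
A smoothing glues each of the sides $\alpha^{-1},\gamma^{-1},\beta^{-1}$ either to the opposite side of the annulus or to the central face.

If the first happens at least twice, the annulus acquires two bands with linked ends. If it happens once, say for $\gamma$, this band is linked with the band going from $\alpha^{-1}$ to $\beta^{-1}$ through the central face. If it never happens, planarity would require the central face to read $\beta\gamma\alpha$, whereas it reads $\beta\alpha\gamma$. So the component containing $\partial D$ is never a disc. Since we looked at only one point of each edge, changing the smoothing along an edge does not help.
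\end{exm}

\begin{rk}
The curve in Example~\ref{bad} is paired with itself, but this is inessential. Cap $\partial D$ and take the double cover branched at the centres of the central face and of the monogon $\alpha$. This is a sphere with two distinct paired curves and two triple points. At each triple point the axes can be named so that the lifts of $\beta,\gamma$ are loops joining $x_+$ to $y_-$ and $y_+$ to $z_-$.

A circle at a triple point visits the three axes in turn, so its length is divisible by three. Hence three or more circles must include two triangles. A triangle with mixed signs occurs exactly when its two half-axes of equal sign are smoothed in the non-chessboard way and the third in the chessboard way. The loops leave only $(x_-,y_+,z_+)$ and $(x_-,y_-,z_+)$, and each of these excludes all other triangles. Thus every non-chessboard choice at a triple point gives at most two circles. The only smoothing with $\chi=2$ is therefore the chessboard one, and it is disconnected.
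\end{rk}

\begin{dfn}
Suppose that the double lines of $Y$ are directed. A triple point is {\em cyclic} if its incoming half-axes are $x_+,y_+,z_+$ or $x_-,y_-,z_-$. The {\em defect} of $Y$ is the least number of cyclic points over all choices of directions.
\end{dfn}

\begin{lm}\label{smoothing}
If $Y$ has defect $n$, then it has a smoothing whose component containing $\partial D$ has $\chi\ge 1-2n$.
\end{lm}

\begin{proof}
Direct the lines so that there are $n$ cyclic points. Name the axes so that the incoming half-axes are $x_+,y_+,z_+$ at the cyclic points and $x_+,y_+,z_-$ at the other triple points. Let $m$ be the number of lines going from a cusp to a cusp; all other lines are closed.

Encode a smoothing by an orientation of the edges. An edge keeps the direction of its line if it is smoothed in the chessboard way, and is reversed otherwise. At each vertex record the product of the incoming half-edges. We regard half-edges as commuting variables over $\mathbb Z_2$ whose squares are zero.

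Call a smoothing a {\em state} if no edge at a cusp or at a cyclic point is reversed, and the monomial at every other triple point is one of the ten terms of
$$P=\sum_{abc=-}x_ay_bz_c+x_+x_-(y_++y_-)+(y_+y_-+z_+z_-)(x_++x_-).$$
The chessboard smoothing is a state. Multiplying out shows that
\begin{equation}\label{factor}
P=(x_++x_-+y_++y_-+z_++z_-)\bigl(x_+(y_++z_+)+x_-(y_-+z_+)\bigr).
\end{equation}

The smoothing of a half-axis keeps the corners of two of the four triangles around it, and these two have the same sign $abc$. Comparing with the chessboard smoothing, we get the following rule at a non-cyclic point.
\begin{itemize}
\item[$(*)$] The triangle $(x_a,y_b,z_c)$ is one of the circles if and only if its incoming half-axes are exactly $x_a,y_b$ when $abc=+$, and exactly $z_c$ when $abc=-$.
\end{itemize}
So every term of $P$ gives exactly two triangles, and the other six arcs form one hexagon. The triangles are opposite for the first four terms, and share one half-axis for the other six.

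Thus a state has three discs at each triple point, as $D$ does, and two discs in place of one at each cusp. Regluing the wings does not affect the Euler characteristic. Hence every state has $\chi=1+2m$.

A {\em labelling} assigns an element of $\mathbb Z_2$ to each face, with $0$ on the face adjacent to $\partial D$, subject to the following $m+n$ linear equations:
\begin{itemize}
\item at the initial cusp of a line, the labels of the two adjacent faces differ;
\item at a cyclic point, the labels of the quadrants $x_-y_-$ and $x_-y_+$ differ.
\end{itemize}
A labelling and a state are {\em compatible} if the labelling is constant on each component of the state. The chessboard colouring is a labelling, and it is compatible with exactly one state. We claim that {\em every other labelling is compatible with an even number of states.}

Fix such a labelling, and assume that it has a compatible state. Call an edge {\em plain} if its four wings have the same label. Both smoothings of a plain edge respect the labels. On any other edge the smoothing is forced, and the two wings of each sheet have different labels. Since our labelling is not the chessboard one, plain edges exist. If one of them is a circle without vertices, reversing it splits the compatible states into pairs. So assume that there is no such circle.

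For each vertex $v$ meeting a plain edge, let $\ell_v$ be the sum of its plain half-edges. Let $P_v$ be the sum of the permitted monomials at $v$ which agree with the forced orientations, with the non-plain variables erased. Then $\ell_v$ divides $P_v$, as we now check.

If $v$ is a cusp, it cannot be an initial one, so $P_v=\ell_v$. If $v$ is cyclic, the negative triangle and the hexagon have different labels. So the plain half-edges are $x_+,y_+,z_+$, and $P_v=x_+y_+z_+=\ell_v\,y_+z_+$. At any other triple point take the three circles of a compatible state, and see which triangles differ in label from the hexagon.
\begin{itemize}
\item If neither does, all six half-edges are plain, and we use (\ref{factor}).
\item If only $(x_a,y_b,z_c)$ does, then $\ell_v=x_{-a}+y_{-b}+z_{-c}$. By $(*)$ we have $P_v=\ell_v$ for $abc=+$, and $P_v=x_{-a}(y_{-b}+z_{-c})=x_{-a}\ell_v$ for $abc=-$.
\item If both do, they share a half-axis, since $v$ meets a plain edge. The plain half-edges are the two halves of that axis, and the last six terms of $P$ give $P_v=\ell_v$.
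\end{itemize}

Now substitute one variable $t_e$, with $t_e^2=0$, for both halves of each plain edge $e$. A compatible state is a choice of one term from each $P_v$ such that every plain edge is incoming at exactly one end. Modulo two, the number of such choices is the coefficient of $\prod_e t_e$ in $\prod_v P_v$. Every edge has two ends, so $\sum_v\ell_v=0$. Also $\ell_v^2=0$. Replacing one factor of $\prod_v\ell_v$ by the sum of the others, we get $\prod_v\ell_v=0$. Therefore $\prod_vP_v=0$, which proves the claim.

The total number of compatible pairs is thus odd, so some state is compatible with an odd number of labellings. Suppose that it has $q$ closed components. These labellings are the solutions of $m+n$ linear equations in $q$ unknowns over $\mathbb Z_2$. Their number is odd only if the solution is unique, so $q\le m+n$. Each closed component has $\chi\le2$. Hence the remaining component has $\chi\ge 1+2m-2q\ge1-2n$.
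\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a spanning disc for $\Gamma$. Orient $D$, and orient the segments of the curves in $D$ as the boundary of the black faces. Call a double point {\em odd} if its two preimages induce the same direction on the double line, and {\em even} otherwise. Both directions change on passing a triple point, so the parity is constant along each line. It has three properties.
\begin{itemize}
\item A line ending on $\Gamma$ is odd. Indeed, the curves point alternately inwards and outwards along $\partial D$, and an odd number of chord ends lies between the two ends of any chord.
\item A line ending at a cusp is even, because an oriented curve is folded onto itself there.
\item One or three of the lines at a triple point are even. Indeed, each of the three quadrants bounding an octant has exactly one side directed towards the origin. An even half-axis accounts for one of these three sides, and an odd half-axis for none or two.
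\end{itemize}
Identify points of $D$ along the even lines only. By these properties we get a complex $Y$ in general position with no crossings on its boundary. Give $Y$ its own chessboard colouring. By the {\em defect of $X$} we mean the defect $n$ of $Y$.

Let $F$ be the smoothing of $Y$ given by Lemma~\ref{smoothing}. The preimages of the odd lines avoid the vertices of $Y$, so they give curves on $F$. Consider a triple point of $X$ at which only the $z$-axis is even. Smoothing this axis reconnects the odd curves in the sheets $xz$ and $yz$, joining each half of the $x$-axis to a half of the $y$-axis. Make the same reconnection at the crossing of the odd curves in the sheet $xy$, and on the odd double lines themselves.

After this is done at all such points, the odd lines form a compact 1-manifold whose boundary is the set of crossings of $\Gamma$. The odd curves form a two-sheeted covering of it, embedded in $F$. Each arc of the 1-manifold joins two crossings, and its two lifts join the ends of one chord to the ends of the other. This defines a pairing $\mathcal P$. The lifts are disjoint and lie in the component of $F$ containing $\partial D$, which has $\chi\ge1-2n$. For $n=0$ this component is a disc, so $\mathcal P$ has no intersections. This proves (b).

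To finish (a), we check that $n=0$ when $X$ is geometric. At a double point of $Y$, let the vectors $u$ and $w$ point into wings of the same colour in the upper and the lower sheet respectively. Direct the line by a vector $t$ for which the frame $(u,w,t)$ is positive. Using the other colour replaces $(u,w)$ by $(-u,-w)$, so this direction is well defined and persists through triple points. At a cyclic point the three statements ``$xz$ is above $yz$'', ``$yz$ is above $xy$'' and ``$xy$ is above $xz$'' would be all true or all false. This is impossible for linearly ordered sheets.
\end{proof}

\end{document}
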